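\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\bar h}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

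\begin{document}

\title[Binary Codes From Quadrics]
{Dimensions of Binary Codes Arising From A Quadric in $PG(n-1,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-degenerate quadric in $PG(n-1,q)$, $q=p^e$ odd, divides the points and
the hyperplanes into three types each, and so cuts the point-hyperplane
incidence matrix into nine blocks. For a conic, the dimensions of the
resulting binary codes were found by Sin, Wu and Xiang, by Wu, and by Madison
and Wu. We find the $2$-ranks of all nine blocks for every quadric and every
$n\ge3$. We show that the null space of each non-singular-point diagonal block
is a multiplicity-free semisimple module for the group $\Omega_n(q)$, and we
construct its summands. For elliptic and hyperbolic quadrics we also obtain the
Smith normal forms of the blocks over $\Zz[1/p]$. A conjecture of Liu and Liu
is proved, apart from one formula, which is false and is corrected.
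\end{abstract}

\maketitle

\section{Introduction}

Let $\Ff_q$ be the field with $q=p^e$ elements, where $p$ is an odd prime. Let
$\chi$ be its quadratic character, and put $\eps=\chi(-1)$. Let $V$ be a vector
space of dimension $n\ge 3$ over $\Ff_q$ with a non-degenerate symmetric
bilinear form $(\,,)$, and put $Q(x)=(x,x)$. The points of $PG(V)=PG(n-1,q)$
fall into three sets
$$P_i=\{\langle x\rangle\mid \chi(Q(x))=i\},\qquad i=0,+,-,$$
where $\pm$ stands for $\pm1$. We call $i$ the {\it type} of the points of
$P_i$. The set $P_0$ is a non-degenerate quadric. If $n=2m$, it is {\it
hyperbolic} or {\it elliptic}, and we put $\eta=1$ or $\eta=-1$ accordingly. If
$n=2m+1$, it is {\it parabolic}; we then put $\eta=0$ and scale $Q$ so that $V$
is the orthogonal sum of $m$ hyperbolic planes and the span of a vector $x$
with $Q(x)=1$. When $n=3$, the set $P_0$ is a conic, $P_+$ and $P_-$ consist of
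the external and the internal points, and their polar lines are the secants and
the passants.

Let $\A$ be the hyperplane-point incidence matrix of $PG(V)$. We label the row
of the hyperplane $X^\perp$ by the point $X$, so that $\A(X,Y)=1$ exactly when
$X\perp Y$. The types partition this symmetric matrix as
\begin{equation}\label{partition}
\A=\begin{pmatrix}
\A_{00}&\A_{0+}&\A_{0-}\\
\A_{+0}&\A_{++}&\A_{+-}\\
\A_{-0}&\A_{-+}&\A_{--}
\end{pmatrix}.
\end{equation}

For $n=3$, Droms, Mellinger and Meyer \cite{DMM} used the four blocks
$\A_{\pm\pm}$ as parity-check matrices of binary LDPC codes and conjectured the
dimensions of these codes. Sin, Wu and Xiang \cite{SWX} proved the conjecture
for $\A_{++}$ and determined the null space as a module for $PSL(2,q)$. Madison
and Wu \cite{MW} did the same for $\A_{--}$, and Wu \cite{Wu1} treated
$\A_{+-}$. These proofs rest on the $2$-blocks of $PSL(2,q)$. The $p$-ranks for
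$n=3$ were found by Wu \cite{Wu2}, following Blokhuis and Moorhouse \cite{BM}.

Less is known when $n>3$. Liu and Liu \cite{LL} merged $P_+$ with $P_-$ and
conjectured the $2$-ranks of the resulting four blocks in all dimensions. Liu
and Yan \cite{LY} settled the two diagonal ones for $n=4$. Eigenvalues over the
complex numbers are given in \cite{BHS,AD}, and for $q=3$ the permutation
modules on $P_\pm$ are described by Hall and Nguyen \cite{HN}. The blocks
$\A_{0j}$ belong to the better understood permutation module on $P_0$, for
which see \cite{ST,PS} and, for $n=5$, \cite{BBW}. Our main concern is with the
four blocks $\A_{\pm\pm}$, but the method treats all nine.

We write $[\,\cdot\,]$ for the number that is $1$ if the enclosed condition
holds and $0$ otherwise. Put
$$h=\frac{q-1}{2},\qquad \hh=\frac{q+1}2,\qquad
f=\Big\lfloor \frac q4\Big\rfloor=\frac{q-2+\eps}{4},$$
and define $a$ and $b$ by the following table, in which $a=|P_0|$.
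$$\renewcommand{\arraystretch}{1.9}
\begin{array}{cccc}
\hline
n& a& b& |P_\pm|\\
\hline
2m+1&\dfrac{q^{2m}-1}{q-1}&\dfrac{q^{2m}-1}{q+1}&\dfrac{q^m(q^m\pm1)}{2}\\
2m&\dfrac{(q^m-\eta)(q^{m-1}+\eta)}{q-1}&
\dfrac{(q^m-\eta)(q^{m-1}-\eta)}{q+1}&\dfrac{q^{m-1}(q^m-\eta)}{2}\\[6pt]
\hline
\end{array}$$
Finally, let $d=b$ if $q\equiv1\pmod 4$ and $d=a$ if $q\equiv 3\pmod 4$.

\begin{Theorem}\label{ranks}
Let $n\ge3$ and $i=\pm$.
\begin{itemize}
\item[(i)] The $\Ff_2$-null space of $\A_{ii}$ has dimension
$fd+[\,|P_i|\text{ is odd}\,]$.
\item[(ii)] We have
$$\rank_2\A_{+-}=\begin{cases}
fd+\frac{a+b}{2}-[\eta=1,\ m\text{ odd}],&\text{if }q\equiv1\pmod4,\\
fd+b+1-[\eta=-1],&\text{if }q\equiv3\pmod4.\end{cases}$$
\item[(iii)] We have
$$\rank_2\A_{0i}=\begin{cases}
\frac{a+i(q^m-1)}{2}-[i=-,\ m\text{ odd}],&\text{if }n=2m+1,\\
\frac a2-[\eta=1,\ m\text{ odd}],&\text{if }n=2m.\end{cases}$$
\item[(iv)] The matrix $\A_{00}$ is invertible over $\Ff_2$.
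\end{itemize}
\end{Theorem}

For $n=3$ we recover the formulas of \cite{SWX,MW,Wu1}, which are not used in
our proofs. When $n$ is even we can replace $2$ by any prime other than $p$, and
indeed give all the elementary divisors prime to $p$.

\begin{Theorem}\label{smith}
Let $n=2m\ge4$ and $i,j\in\{+,-\}$. Over $\Qq$, the matrices $\A_{ii}$,
$\A_{+-}$, $\A_{0i}$ and $\A_{00}$ have ranks $|P_i|-fd$, $fd+\frac{a+b}2$,
$\frac{a+b}2$ and $a$, respectively. Put $\nu=\frac{a-b}2+[\eta=-1]$. Over
$\Zz[1/p]$, the torsion subgroups of the cokernels are as follows, where $C_k$
is a cyclic group of order $k$.
$$\renewcommand{\arraystretch}{1.6}
\begin{array}{lll}
\hline
&\text{hyperbolic}&\text{elliptic}\\
\hline
\A_{ij},\ j=\eps i&C_{\hh}^{\,\nu-2}\oplus C_{\hh(q^{m-1}+1)/2}&
C_{\hh}^{\,\nu-2}\oplus C_{\hh(q^{m-1}-1)/2}\quad(C_h\text{ if }m=2)\\
\A_{ij},\ j=-\eps i&C_{(q^{m-1}-1)/(q-1)}&C_{(q^{m-1}+1)/2}\\
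\A_{0i}&C_2^{\,b/2}\oplus C_{(q^{m-1}-1)/(q-1)}&C_2^{\,b/2-1}\oplus C_{q^{m-1}+1}\\
\A_{00}&C_{a-q^{n-2}}&C_{a-q^{n-2}}\\
\hline
\end{array}$$
\end{Theorem}

Proposition~\ref{prank} adds the $p$-ranks of the blocks $\A_{\pm\pm}$ for all
$n\ge4$. For elliptic and hyperbolic quadrics, the ranks of these blocks are
therefore known over every field. For parabolic quadrics in odd characteristic
different from $p$ we obtain only a reduction to small explicit matrices, not a
closed formula; see Remark~\ref{limits}. The conjecture of Liu and Liu is
decided in Corollary~\ref{liu}.

Let $F$ be an algebraic closure of $\Ff_2$, let $G=O(V)$, and let $H=\Omega(V)$
be the common kernel in $G$ of the determinant and the spinor norm. The matrix
$\A_{ii}$ is an endomorphism of the permutation module $F^{P_i}$. Our main
theorem (Theorem~\ref{main}) describes its kernel for $i=\pm$. Apart from a
trivial summand when $|P_i|$ is odd, the kernel is the direct sum of $f$
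pairwise non-isomorphic simple $FH$-modules of dimension $d$. The case $n=3$,
$i=+$ is the main theorem of \cite{SWX}.

The paper proceeds as follows. In Section 2 we multiply the $G$-invariant
matrices modulo $2$, using an involution to move each count onto a single line.
This is an elementary form of the Brauer homomorphism. It extends the identity
$\A_{++}^5\equiv\A_{++}$ of \cite{SWX} to all dimensions, and it yields explicit
idempotents without any block theory. In Section 3 we split $\A$ into small
matrices by the standard device of restricting to the unipotent radical of a
point stabilizer. The summands are diagonalized in Section 4. The Fourier
transforms in these two sections are suggested by the Weil representation of
$SL(2,q)\times O(V)$, but nothing about that representation is assumed. The
main theorem is proved in Section 5.

\section{Geometric Results}

In this section we fix $i=\pm$ and study $\B=\A_{ii}$ over $F$. Scaling $Q$
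changes neither $\B$ nor $G$. So we drop the normalization of Section 1, assume
that $i=+$, and write $P=P_+$. Points $X,Y,Z$ of $P$ are spanned by vectors
$x,y,z$ with $Q=1$, which are unique up to sign.

Let $X\ne Y$ and $c=(x,y)$. The line $L=X+Y$ has discriminant $1-c^2$, and it is
a tangent if $c^2=1$. Otherwise we call $L$ {\it odd} or {\it even} according as
its discriminant is a non-square or a square. An odd line contains
$\frac{q+\eps}2=2f+1$ points of $P$, no two of them orthogonal. An even line
contains $\frac{q-\eps}{2}$ points of $P$, and these fall into orthogonal pairs.

Let $\E$ be the matrix whose $(X,Y)$-entry is $1$ if $X+Y$ is an odd line, $f$
if $X+Y$ is a tangent line, and $0$ otherwise. We write $I$ and $J$ for the
identity and all-one matrices, and $\one$ for the all-one vector. The aim of the
section is the following result.

\begin{Theorem}\label{matrix}
Over $F$ we have $\B^5=\B$ and $I+\B^4=\E+|P|J$. Moreover, $\E$ and $|P|J$ are
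orthogonal idempotents.
\end{Theorem}

\subsection{A parity lemma}

For $c\in\Ff_q$, let $\R_c^*(X,Y)=[(x,y)=\pm c]$, and let $\R_c$ be obtained from
$\R_c^*$ by setting the diagonal equal to zero. Thus $\R_0=\B$ and
$\R_1^*=I+\R_1$, while $\R^*_c=\R_c$ for $c^2\ne1$. By Witt's theorem, $I$ and the
$\R_c$ span the algebra $\mathcal H=\mathrm{End}_{FG}(F^P)$. This algebra is
commutative, since all its elements are symmetric.

\begin{Lemma}\label{parity}
Let $c\ne0$. Modulo $2$, the $(X,Y)$-entry of $\R_c^*\R_{c'}^*$ is
\begin{itemize}
\item[(a)] the number of $Z\in P$ on $L$ with $(z,x)=\pm c$ and $(z,y)=\pm c'$,
if $L=X+Y$ is a non-degenerate line;
\item[(b)] $[c^2=c'^2=1]$, if $X=Y$;
\item[(c)] $[c'=0]+[c'^2=c^2\neq1]$, if $X+Y$ is a tangent line.
\end{itemize}
\end{Lemma}

\begin{proof}
The entry counts the vectors $z$ with $Q(z)=1$, $(z,x)=c$ and $(z,y)=\pm c'$. In
case (a), the isometry that is $1$ on $L$ and $-1$ on $L^\perp$ pairs off those
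$z$ which are not in $L$.

In the other cases write $z=cx+u$, where $u\in x^\perp$ and $Q(u)=1-c^2$. In case
(b) we need $c=\pm c'$, and the involution $u\mapsto-u$ has a fixed point only if
$c^2=1$.

In case (c) we may take $y=x+w$ with $w\in x^\perp$ non-zero and singular. The
remaining condition is $(u,w)=c''-c$ for some $c''\in\{c',-c'\}$. If $c''\ne c$,
there are $q^{n-3}$ solutions $u$, because the equation $Q(u)=1-c^2$ has exactly
one solution in each coset of $\langle w\rangle$ with $(u,w)=c''-c$. If $c''=c$,
the involution $u\mapsto-u$ shows that the number of solutions is $[c^2=1]$
modulo $2$. Adding over $c''$ gives (c).
\end{proof}

\subsection{Idempotents}

Let $T=\{\tau\in\Ff_{q^2}^*\mid \tau^{q+\eps}=1\}$. Then $T=\{\pm1\}\times T_0$,
where $T_0$ is cyclic of odd order $2f+1$. Put $c(\tau)=\frac12(\tau+\tau^{-1})$.
If $L$ is an odd line, then $SO(L)\cong T$ acts regularly on the vectors of $L$
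with $Q=1$, and $(x,\tau x)=c(\tau)$. Hence $T_0$ acts regularly on $P\cap L$.
The elements $c$ for which $1-c^2$ is a non-square are the $\pm c(\tau)$ with
$1\ne\tau\in T_0$. For $\tau,\tau'\in T_0$ we have $c(\tau)=\pm c(\tau')$ only if
$\tau'=\tau^{\pm1}$. Define
$$\M_\tau=\R_{c(\tau)}+\R_1\qquad(\tau\in T_0),$$
so that $\M_1=0$ and $\M_{\tau^{-1}}=\M_\tau$.

\begin{Lemma}\label{products}
For $\tau,\tau'\in T_0$ we have $\R_1^2=0$, $\M_\tau J=0$ and
$$\M_\tau\M_{\tau'}=\M_{\tau\tau'}+\M_{\tau/\tau'}.$$
Also $\M_\tau\R_c=0$ whenever $1-c^2$ is a square or zero.
\end{Lemma}

\begin{proof}
Take $c=1$ in Lemma~\ref{parity}. In case (a) the only candidate is $Z=X$.
Comparing the entries of $\R_1^*\R_{c'}^*$ with those of $\R_{c'}^*$, we find that
$\R_1\R_{c'}^*=([c'=0]+[c'^2=1])\R_1$. That is,
\begin{equation}\label{tang}
\R_1\R_0=\R_1,\qquad \R_1\R_{c'}=0\quad(c'\ne0).
\end{equation}

Now take $c=c(\tau)$ with $\tau\ne1$. In case (a) there is no candidate unless
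$L$ is odd, and then $Z=\tau^{\pm1}X$. The condition $(z,y)=\pm c'$ can then hold
only if $c'=\pm c(\tau')$ with $\tau'\in T_0$, and it says that
$Y=\tau'^{\pm1}Z$. Together with (b) and (c), this gives
$$\R_{c(\tau)}\R_0=\R_1,\qquad \R_{c(\tau)}\R_1^*=\R_{c(\tau)},\qquad
\R_{c(\tau)}\R_{c(\tau')}=\M_{\tau\tau'}+\M_{\tau/\tau'}\quad(\tau'\ne1),$$
and $\R_{c(\tau)}\R_{c'}=0$ if $c'\ne0$ and $1-c'^2$ is a non-zero square. In the
third equation, both sides have entry $[\tau'=\tau^{\pm1}]$ at a tangent pair.
The product formulas follow from these equations and \eqref{tang}; they are
trivial if $\tau$ or $\tau'$ is $1$. Finally, $\R_1$ and $\R_{c(\tau)}$ are
symmetric $(0,1)$-matrices whose squares have zero diagonal. So their row sums
are even, and $\M_\tau J=0$.
\end{proof}

Let $\Theta$ be a set of representatives, modulo inversion, of the non-trivial
characters $T_0\to F^*$. Thus $|\Theta|=f$. For $\theta\in\Theta$, put
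$$\E_\theta=\sum_{\tau\in T_0}\theta(\tau)\M_\tau .$$

\begin{Lemma}\label{idem}
The $\E_\theta$ are pairwise orthogonal idempotents with sum $\E$, and
$\E_\theta\mathcal H=F\E_\theta$. Each $\E_\theta$ has a non-zero entry at some
pair of points spanning an odd line.
\end{Lemma}

\begin{proof}
By Lemma~\ref{products}, $\E_\theta\M_\tau=(\theta(\tau)+\theta(\tau)^{-1})\E_\theta$.
The orthogonality relations for $T_0$ now give
$\E_\theta\E_{\theta'}=[\theta=\theta']\E_\theta$. They also show that
$\sum_\theta\E_\theta$ is the sum of the $f$ distinct non-zero matrices $\M_\tau$,
which is $\E$. The algebra $\mathcal H$ is spanned by $I$, the $\M_\tau$, and
matrices $\R_c$ which annihilate every $\M_\tau$. Hence
$\E_\theta\mathcal H=F\E_\theta$. Odd lines exist since $n\geq3$, and on such a
line $\E_\theta(X,\tau X)=\theta(\tau)+\theta(\tau)^{-1}$. This is non-zero when
$\theta(\tau)\ne1$.
\end{proof}

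\subsection{The proof of Theorem~\ref{matrix}}

Put $\C=\B+J$. Then $\C^2(X,Y)$ counts the points $Z\in P$ orthogonal to neither
$X$ nor $Y$. If $X=Y$, these points have the form $\langle x+u\rangle$ with
$u\in x^\perp$, and $u\mapsto-u$ shows that their number is odd. In particular
$\C J=J\C=J$.

If $L=X+Y$ is a non-degenerate line, we need only count the points $Z$ on $L$, as
in Lemma~\ref{parity}. There are $2f+1$ of them if $L$ is odd, and
$\frac{q-\eps}2-2$ if $L$ is even. Since the tangent pairs form a single
$G$-orbit (or none), it follows that $\C^2=I+\E+\lambda\R_1$ for some
$\lambda\in\Ff_2$.

Lemmas~\ref{products} and \ref{idem} now give $\C^4=I+\E$, and so
$\B^4=\C^4+J^4=I+\E+|P|J$. They also give $\E J=0$ and $\B\E=0$. Finally
$\B J=(1+|P|)J$, so $\B(I+\B^4)=0$. \qed

\section{A Decomposition of the Incidence Matrix}

Put $\Lambda=\Zz[1/p]$ and $R=\Lambda[\zeta]$, where $\zeta$ is a primitive $p$-th
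root of unity. Let $\psi:\Ff_q\to R^*$ be a non-trivial additive character. We
fix a ring homomorphism $R\to F$, and use it to read matrices over $R$ as
matrices over $F$. We write $\delta(t)=[t=0]$ and
$S_i=\{s\in\Ff_q\mid\chi(s)=i\}$. Two matrices are {\it equivalent} if one
arises from the other by invertible row and column operations.

\subsection{Cells}

Write
$$V=\langle w_1,w_1'\rangle\perp\dots\perp\langle w_r,w_r'\rangle\perp V_r,
\qquad r=m-[\eta=-1],$$
where $Q(w_l)=Q(w'_l)=0$, $(w_l,w_l')=1$, and $V_r$ is anisotropic. For
$1\le l\le r$, let $V_l$ be the orthogonal complement of the first $l$ planes.
Let $\mu_l(t)$ be the number of $u\in V_l$ with $Q(u)=t$. With $k=m-l$, we have
\cite[Theorems 6.26 and 6.27]{LN}
\begin{equation}\label{mu}
\mu_l(t)=\begin{cases}
q^{2k-1}+\eta q^{k-1}(q\delta(t)-1),&\text{if $n$ is even},\\
q^{2k}+q^k\chi(t),&\text{if $n$ is odd}.\end{cases}
\end{equation}
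Let $\alpha_i$ be the number of pairs $(l,v)$ with $1\le l\le r$, $0\ne v\in V_l$
and $Q(v)\in S_i$. Put $\beta=\alpha_++\alpha_-$ and $\nu=\alpha_0+r$. Summing
\eqref{mu} over $l$ gives
\begin{equation}\label{counts}
\beta=b-2[\eta=-1],\qquad \beta+2\nu=a,\qquad
\alpha_+-\alpha_-=(q^m-1)[\eta=0].
\end{equation}
In particular, $\nu$ agrees with the number in Theorem~\ref{smith}.

Write $w=w_1$ and $w'=w_1'$. The points outside $w^\perp$ are spanned by the
vectors
$$x(u,s)=w'+u+\tfrac12(s-Q(u))w\qquad(u\in V_1,\ s\in\Ff_q),$$
and $Q(x(u,s))=s$. The points of $w^\perp$ other than $\langle w\rangle$ map onto
$PG(V_1)$. The {\it fibre} over $\langle v\rangle$ consists of the $q$ points
$\langle v+\lambda w\rangle$. We have
\begin{equation}\label{inner}
(x(u,s),x(u',t))=\tfrac12\big(s+t-Q(u-u')\big),\qquad
(x(u,s),v+\lambda w)=\lambda+(u,v).
\end{equation}

We partition $PG(V)$ into {\it cells} by recursion. For an anisotropic space the
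cells are the single points. Otherwise they are the sets
$\cO_{1,s}=\{\langle x(u,s)\rangle\mid u\in V_1\}$, the set
$\cD_1=\{\langle w\rangle\}$, and the preimages of the cells of $PG(V_1)$. We
obtain cells $\cO_{l,s}$ of type $\chi(s)$, cells $\cD_l$ of type $0$, and a cell
$\widehat U$ of the same type as $U$ for each $U\in PG(V_r)$. The size of every
cell is a power of $q$.

For two cells $\mathcal C$ and $\mathcal C'$, let $\Z(\mathcal C,\mathcal C')$ be
$q$ times the proportion of orthogonal pairs in $\mathcal C\times\mathcal C'$.
Taking preimages does not change this proportion. So \eqref{inner} shows that
\begin{equation}\label{Z}
\begin{gathered}
\Z(\cO_{l,s},\cO_{l,t})=q\mu_l(s+t)/|V_l|,\qquad
\Z(\widehat U,\widehat U')=q[U\perp U'],\\
\Z(\cO_{l,s},\cO_{l',t})=\Z(\cO_{l,s},\widehat U)=1\quad(l\ne l'),\qquad
\Z(\cD_l,\widehat U)=q,\\
\Z(\cD_l,\cO_{l',s})=1,\ 0,\ q\quad\text{according as}\quad l'<l,\ l'=l,\ l'>l .
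\end{gathered}
\end{equation}

\subsection{The decomposition}

For $\sigma\in\Ff_q$, put
$$K_\sigma(t)=\sum_{\xi\in\Ff_q^*}\chi(\xi)^n\,\psi(\xi t+\sigma/\xi).$$
Let $\W(\sigma)$ be the symmetric matrix indexed by $\Ff_q\cup\{\infty\}$ with
$(s,t)$-entry $K_\sigma(s+t)$, with $(s,\infty)$-entry $1$, and with
$(\infty,\infty)$-entry $0$. We give the index $s$ the type $\chi(s)$ and the
index $\infty$ the type $\chi(\sigma)$. Thus $\Z$ and $\W(\sigma)$ are partitioned
as in \eqref{partition}.

\begin{Theorem}\label{decomp}
For all types $i$ and $j$, the matrix $\A_{ij}$ is equivalent over $R$ to
$$\Z_{ij}\oplus\bigoplus_{l=1}^r\ \bigoplus_{0\ne v\in V_l}\W(Q(v)/4)_{ij}.$$
The same holds if $i$ and $j$ are replaced by sets of types.
\end{Theorem}

\begin{proof}
We let $\A$ act on the $R$-valued functions on $PG(V)$. For $v\in V_1$ and
$s\in\Ff_q$, let $\varphi_{v,s}$ take the value $\psi((u,v))$ at
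$\langle x(u,s)\rangle$ and vanish outside $\cO_{1,s}$. For $v\ne0$, let
$\varphi_{v,\infty}$ take the value $\psi(-\lambda)$ at
$\langle v+\lambda w\rangle$ and vanish outside this fibre, and let $\cM_v$ be the
span of $\varphi_{v,\infty}$ and the $\varphi_{v,s}$. Let $\cM_0$ be the span of
the characteristic functions of the $\cO_{1,s}$, of $\cD_1$ and of the fibres.
On each $\cO_{1,s}$ and each fibre we have listed all the characters of a
$p$-group. Since $p$ is a unit, these functions form a basis of $R^{PG(V)}$. Each
of them is supported on points of one type.

Put $G_v(t)=\sum_{u\in V_1,\,Q(u)=t}\psi((u,v))$. For $v\ne0$, \eqref{inner} gives
$$\A\varphi_{v,t}=\sum_{s\in\Ff_q}G_v(s+t)\varphi_{v,s}+q^{n-3}\varphi_{v,\infty},
\qquad \A\varphi_{v,\infty}=\sum_{s\in\Ff_q}\varphi_{v,s}.$$
Let $\sigma=Q(v)/4$ and $\gamma=\sum_{u\in V_1}\psi(-Q(u))$. Then
$\gamma\bar\gamma=|V_1|$, so $\gamma$ is a unit. Completing the square, we get
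\begin{equation}\label{G}
G_v(t)=\frac1q\sum_{\xi\in\Ff_q}\psi(\xi t)\sum_{u\in V_1}\psi(-\xi Q(u)+(u,v))
=\frac\gamma qK_\sigma(t).
\end{equation}
So the matrix of $\A$ on $\cM_v$ becomes $\W(\sigma)$ after its rows and columns
are multiplied by units.

Now consider $\cM_0$. The image of $\varphi_{0,t}$ equals $\mu_1(s+t)$ on
$\cO_{1,s}$, $0$ on $\cD_1$, and $q^{n-3}$ on every fibre. The image of the
characteristic function of $\cD_1$ is that of $w^\perp$. Let $\varphi$ be the
pull-back to the fibres of a function $\varphi'$ on $PG(V_1)$, and let $\Sigma$ be
the sum of the values of $\varphi'$. Then $\A\varphi$ equals $\Sigma$ outside
$w^\perp$ and $q\Sigma$ on $\cD_1$. On the fibres it is the pull-back of
$q\A'\varphi'$, where $\A'$ is the incidence matrix of $PG(V_1)$.

The functions in the spaces $\cM_v$, $v\neq0$, have sum zero. We may therefore
repeat the construction for $V_1,V_2,\dots$ and pull back. We obtain one
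$\A$-invariant summand for each pair $(l,v)$ with $0\neq v\in V_l$. What remains
is the span of the characteristic functions of the cells, which is also
invariant. On this span $\A$ has entries $\Z(\mathcal C,\mathcal C')|\mathcal C'|/q$,
and the factors $|\mathcal C'|/q$ are units. All these changes of basis respect
the types.
\end{proof}

\section{Ranks and Elementary Divisors}

By the cokernel of a matrix we mean the module with one generator for each
column and one relation for each row.

\subsection{The matrices $\W(\sigma)$}

\begin{Lemma}\label{pieces}
Let $n$ be even, $\W=\W(\sigma)$ and $i,j\in\{+,-\}$. The following hold over $R$.
\begin{itemize}
\item[(i)] If $\sigma\ne0$, then $\W_{ij}$ is equivalent to a diagonal
$(0,1)$-matrix. The square matrix $\W_{ii}$ has nullity $f$, and $\W_{+-}$ has
rank $f+1$.
\item[(ii)] If $\sigma\ne0$, then $\W_{0j}$ is a single row. Its entries generate
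$R$ if $j=\chi(\sigma)$, and $2R$ otherwise.
\item[(iii)] If $\sigma=0$, then $\W_{ij}$ has order $h$. It is equivalent to
$\mathrm{diag}(1,\dots,1,\hh)$ if $j=\eps i$, and to $\mathrm{diag}(1,0,\dots,0)$
otherwise. The matrix $\W_{0j}$ is equivalent to one whose only non-zero entry
is $1$.
\end{itemize}
\end{Lemma}

Since $\chi(\xi)=1$ in $F$ for $\xi\neq0$, the matrix $\W(\sigma)$ over $F$ does
not depend on $n$. So the lemma gives the $2$-ranks of its blocks for odd $n$ as
well.

\begin{proof}
We have $K_0(t)=q\delta(t)-1$. So for $\sigma=0$ the block $\W_{ij}$ is $qI-J$,
after reordering, if $j=\eps i$, and is $-J$ otherwise. The cokernel of $qI-J$ is
$R/(q-h)=R/(\hh)$. The two rows of $\W_{0j}$ are $-\one$ and $\one$. This proves
(iii).

Let $\sigma\ne0$ and $\iota=\chi(\sigma)$. Regard $\W$ as a bilinear form
$\langle\,,\rangle$ on the free module with basis $e_s$, $s\in\Ff_q\cup\{\infty\}$.
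Fix $s_i\in S_i$, and put $S_i^0=S_i\cup\{0\}$. For $y\in S_i^0$, choose $c$ with
$c^2=s_iy$ and define
$$\rho^i_y=\sum_{x\in\Ff_q}\psi(2cx)\,e_{s_ix^2}.$$
This does not depend on the sign of $c$. The characters of $\Ff_q$ span
$R^{\Ff_q}$, so the $h+1$ vectors $\rho^i_y$ span the free module on the $e_s$ with
$s\in S_i^0$. Hence they are a basis of it. The coefficient of $e_0$ in each
$\rho_y^i$ is $1$. So the span of the $e_s$ with $s\in S_i$ consists of the vectors
$\sum\lambda_y\rho^i_y$ with $\sum\lambda_y=0$.

Let $\mathfrak g=\sum_x\psi(x^2)$, so that $\mathfrak g^2=\eps q$. For $\xi\ne0$ we
have $\sum_x\psi(2cx+\xi s_ix^2)=i\chi(\xi)\mathfrak g\,\psi(-y/\xi)$. Therefore
\begin{equation}\label{fourier}
\begin{gathered}
\langle\rho^i_y,\rho^j_{y'}\rangle=ij\eps q\,\big(q\delta(\sigma-y-y')-1\big),\\
\langle\rho^i_y,e_\infty\rangle=q\delta(y),\qquad
\langle e_0,\rho^j_{y'}\rangle=j\eps q\,\chi(\sigma-y').
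\end{gathered}
\end{equation}
Consequently $\W_{ij}$ represents the form
$$ij\eps q^2\sum_{y+y'=\sigma}\lambda_y\lambda'_{y'}
+q(\lambda_\infty\lambda_0'+\lambda_0\lambda'_\infty),\qquad
\sum_{y\in S_i^0}\lambda_y=\sum_{y'\in S_j^0}\lambda'_{y'}=0.$$
Here $\lambda_\infty$ is present only if $i=\iota$, and $\lambda'_\infty$ only if
$j=\iota$. If $i=\iota$, replace $\lambda_\sigma$ by
$\lambda_\sigma+ij\eps q^{-1}\lambda_\infty$. This absorbs the term
$q\lambda_\infty\lambda'_0$ and removes the constraint $\sum\lambda_y=0$. Do the same
with $\lambda'$ if $j=\iota$. Up to a unit, the form is now
$\sum_{y+y'=\sigma}\lambda_y\lambda'_{y'}$, with a sum-zero constraint only on a side
of type $-\iota$.

The equation $y+y'=\sigma$ has $\frac14(q-2-i\iota-j\iota-ij\eps)$ solutions in
$S_i\times S_j$. In $S_i^0\times S_j^0$ it therefore has
$$h+1-f,\qquad f+1,\qquad h-f$$
solutions, according as both, one or none of $i,j$ equals $\iota$. The last two
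numbers are at most $h$. So on a side of type $-\iota$ some coordinate does not
occur in the form, and the constraint imposes no condition on those that do. Thus
$\W_{ij}$ is equivalent to a diagonal $(0,1)$-matrix whose rank is the number of
solutions. As $\W_{\iota\iota}$ has order $h+1$ and $\W_{-\iota,-\iota}$ has order
$h$, this proves (i).

If $j=\iota$, the row $\W_{0j}$ has an entry $1$. If $j=-\iota$, then by
\eqref{fourier} its entries generate the same ideal as the differences of the
numbers $\chi(\sigma-y')$, $y'\in S_j^0$. These numbers are non-zero. The value
$\iota$ occurs at $y'=0$, and the value $-\iota$ occurs $h-f\ge1$ times. This
proves (ii).
\end{proof}

\subsection{The matrix $\Z$}

\begin{Lemma}\label{core}
Let $n=2m$ and $i,j\in\{+,-\}$. The ranks of the blocks of $\Z$, and the torsion
subgroups of their cokernels over $\Lambda$, are as follows.
\begin{itemize}
\item[(i)] If $j=\eps i$, then $\Z_{ij}$ has nullity $h[\eta=-1]$. The torsion is
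$C_{\hh}^{\,r-2}\oplus C_{\hh(q^{m-1}+\eta)/2}$ if $r\ge2$, and $C_h$ if $r=1$.
\item[(ii)] If $j=-\eps i$, then $\Z_{ij}$ has nullity $r(h-1)$. The torsion is
cyclic, of order $\frac{q^{m-1}-1}{q-1}$ if $\eta=1$ and $\frac{q^{m-1}+1}2$ if
$\eta=-1$.
\item[(iii)] The matrix $\Z_{0j}$ has rank $m$. The torsion is cyclic, of order
$\frac{q^{m-1}-1}{q-1}$ if $\eta=1$ and $q^{m-1}+1$ if $\eta=-1$.
\end{itemize}
The matrices in {\rm (i)} and {\rm (ii)} are square, of order $rh+\hh[\eta=-1]$.
\end{Lemma}

\begin{proof}
If $\eta=1$, then $V_r=0$. If $\eta=-1$, then $PG(V_r)$ has $\hh$ points of each
non-zero type, and the point orthogonal to one of type $i$ has type $-\eps i$.

Let $g_{l,s}$ and $g_U$ be the generators belonging to the columns of type $j$.
Put
$$\Gamma_l=\sum_sg_{l,s},\qquad \Gamma_*=\sum_Ug_U,\qquad
\Gamma=\Gamma_*+\sum_l\Gamma_l,$$
with $\Gamma_*=0$ if $\eta=1$. By \eqref{mu} and \eqref{Z}, the rows $\cO_{l,s}$
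and $\widehat U$ give the relations
\begin{equation}\label{rel}
\Gamma+\eta q^{l-m}(qg_{l,-s}-\Gamma_l)=0,\qquad \Gamma+qg_{U^\perp}-\Gamma_*=0,
\end{equation}
in which a generator not of type $j$ is read as zero.

(i) The first relation shows that the $g_{l,s}$ have a common value $g_l$ for each
$l$, and that $\Gamma=-\eta q^{l-m}\hh g_l$. If $\eta=1$, we also have
$\Gamma=h\sum g_l$. If $\eta=-1$, the second relation says that $\Gamma_*=\Gamma$,
or equivalently $h\sum g_l=0$, and the $g_U$ contribute a free summand of rank
$h$. Put $d_l=g_l-q^{r-l}g_r$ for $l<r$, and $D=\sum d_l$. Eliminating $\Gamma$, we
are left with generators $d_1,\dots,d_{r-1},g_r$ and relations
$$\hh d_l=0,\qquad hD+cg_r=0,$$
where $c=q(q^{m-1}+1)/2$ if $\eta=1$ and $c=(q^{m-1}-1)/2$ if $\eta=-1$. If $r=1$,
this presents $C_h$. If $r\ge2$, take $D$ as a generator in place of $d_1$. Since
$h$ and $\hh$ are coprime, $D$ and $g_r$ generate a cyclic summand
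$\Lambda/(\hh c)$, and (i) follows.

(ii) Now the first relation is $\Gamma_l=\eta q^{m-l}\Gamma$, and each $l$
contributes a free summand of rank $h-1$. If $\eta=1$, the only remaining
relation is $\Gamma=\sum\Gamma_l$, that is, $(q+\dots+q^{m-1})\Gamma=0$. If
$\eta=-1$, the $g_U$ have a common value $g$, with $\Gamma_*=\hh g$ and
$\Gamma=-hg$. The remaining relation $\Gamma=\Gamma_*+\sum\Gamma_l$ becomes
$\frac12(q^m+q)g=0$.

(iii) Deleting repeated columns leaves $m$ generators, namely the $\Gamma_l$ and,
if $\eta=-1$, also $\Gamma_*$. The row $\cO_{l,0}$ gives
$\Gamma_l=\eta q^{m-l}\Gamma$, so $\Gamma$ generates the cokernel. The row $\cD_l$
gives
$$0=q\Gamma-q\Gamma_l-(q-1)\sum_{l'<l}\Gamma_{l'}=(q-\eta q^m)\Gamma.$$
If $\eta=-1$, there is no other relation. If $\eta=1$, we also have
$(q+\dots+q^{m-1})\Gamma=0$, which implies the preceding relation.
\end{proof}

\begin{Lemma}\label{singular}
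For every $n\geq3$, the matrix $J-\A_{00}$ is invertible over $\Lambda$, and the
cokernel of $\A_{00}$ over $\Lambda$ is cyclic of odd order $a-q^{n-2}$.
\end{Lemma}

\begin{proof}
The matrix $J-\A_{00}$ is the adjacency matrix of the non-collinearity graph of
the quadric. This graph has valency $q^{n-2}$, and its other eigenvalues are
powers of $q$ up to sign \cite[\S2.2]{BVM}; for $r=1$ it is complete. Now
$\A_{00}=-(J-\A_{00})(I-q^{2-n}J)$, and the last factor has cokernel
$\Lambda/(a-q^{n-2})$. The number $a$ is even and is prime to $p$.
\end{proof}

\subsection{The proofs of the rank formulas}

\begin{proof}[Proof of Theorem~\ref{smith}]
The ring $R$ is free of finite rank over the principal ideal domain $\Lambda$. So
a finitely generated $\Lambda$-module is determined by its tensor product with
$R$, and we may apply Theorem~\ref{decomp}. There are $\beta$ summands
$\W(\sigma)$ with $\sigma\ne0$, half of them for each value of $\chi(\sigma)$, and
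$\alpha_0=\nu-r$ summands $\W(0)$. The torsion subgroups are now read off from
Lemmas~\ref{pieces}, \ref{core} and \ref{singular}.

For the ranks, note that $h=2f$ if $\eps=1$ and $h=2f+1$ if $\eps=-1$. Write
$\omega=[\eta=-1]$. The same lemmas give the following values.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
&\eps=1&\eps=-1\\
\text{nullity of }\A_{ii}&f\beta+2f\omega&f\beta+2f\nu\\
\text{rank of }\A_{+-}&(f+1)\beta+\nu+(2f+1)\omega&(f+1)\beta+(2f+1)\nu+\omega
\end{array}$$
Also $\A_{0i}$ has rank $\beta+\alpha_0+m=\beta+\nu+\omega$. By \eqref{counts} we
have $\beta+2\omega=b$, $\beta+2\nu=a$ and $\beta+\nu+\omega=\frac{a+b}2$, so these
are the stated values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ranks} {\rm(ii)--(iv)}]
Part (iv) is contained in Lemma~\ref{singular}. For even $n$, parts (ii) and (iii)
follow from Theorem~\ref{smith}: the $2$-rank is the rational rank minus the
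number of cyclic factors of even order.

Let $n=2m+1$. Then $r=m$, and $PG(V_r)$ is a single point, of type $+$. The map
$u\mapsto-u$ shows that $\mu_l(t)\equiv\delta(t)\pmod2$.

Over $F$, the matrix $\Z_{+-}$ has an all-one row, indexed by $\widehat U$. Adding
it to the other rows leaves a direct sum of $m$ blocks of order $h$. After
reordering, each block is $J$ if $\eps=1$ and $J+I$ if $\eps=-1$. In the first case
the row space of this sum has dimension $m$ and contains $\one$. In the second
case $h$ is odd, so the row space has dimension $m(h-1)=2fm$ and does not contain
$\one$. With Lemma~\ref{pieces} we obtain
$$\rank_2\A_{+-}=\begin{cases}(f+1)\beta+\nu,&\text{if }\eps=1,\\
(f+1)\beta+2f\nu+1,&\text{if }\eps=-1.\end{cases}$$
By \eqref{counts}, this is (ii).

In $\Z_{0i}$ over $F$, the rows $\cO_{l,0}$ and $\cD_l$ are both zero in the columns
$\cO_{l,s}$ and one in all other columns. Deleting repetitions leaves the matrix
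$J+I$ of order $m$, with an extra all-one column if $i=+$. Hence
$$\rank_2\A_{0i}=\alpha_i+\alpha_0+m-[i=-,\ m\text{ odd}].$$
By \eqref{counts}, this is (iii).
\end{proof}

Let the subscript $*$ refer to the set $P_+\cup P_-$.

\begin{Corollary}\label{liu}
Over $\Ff_2$, the matrix $\A_{00}$ is invertible, $\A_{**}$ has nullity
$[n\text{ odd}]$, and
$$\rank_2\A_{0*}=\begin{cases}
q^{n-2}+q^{n-4}+\dots+q,&\text{if }\eta=0,\\
q^{n-2}+q^{n-4}+\dots+q^2,&\text{if }\eta=-1,\\
q^{n-2}+q^{n-4}+\dots+q^2+[m\text{ even}],&\text{if }\eta=1.\end{cases}$$
\end{Corollary}

These are the assertions of the conjecture of Liu and Liu \cite{LL}, with one
exception. For $\eta=1$ the conjectured rank of $\A_{0*}$ is $q^{n-2}+q^{n-4}$.
This is correct for $n=4$ and $n=6$, and false for all even $n\ge8$.

\begin{proof}
Put $\C=J+\A$ over $\Ff_2$. There are $q^{n-1}$ points outside a hyperplane and
$q^{n-1}-q^{n-2}$ outside two, so $\C^2=I$. Suppose that $\C_{**}x=0$, and put
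$y=\C_{0*}x$. Then $\C$ interchanges $(0,x)$ and $(y,0)$, so $\C_{00}y=0$.
Lemma~\ref{singular} gives $y=0$, and hence $x=0$. Thus $\C_{**}$ is invertible.
Its row sums are odd, by the involution $\langle x+u\rangle\mapsto\langle x-u\rangle$
used in Section 2.3. So $\A_{**}=\C_{**}(I+J)$, and its nullity is the parity of
$|P_+\cup P_-|$. This is the parity of $n$, because $a$ is even.

Each $\W(\sigma)_{0*}$ has $2$-rank $1$. As in the preceding proof, $\Z_{0*}$ has
$2$-rank $r-[V_r=0,\ r\text{ odd}]$. Theorem~\ref{decomp} therefore gives
$\rank_2\A_{0*}=\sum_{l=1}^r|V_l|-[\eta=1,\ m\text{ odd}]$.
\end{proof}

\subsection{Other characteristics}

The next result is proved by the polynomial method of \cite{BM,Wu2}. The case
$n=3$, which behaves differently, is in \cite{Wu2}.

\begin{Proposition}\label{prank}
Let $n\ge4$ and $i,j\in\{+,-\}$. Put $k=\frac{p-1}2$ and
$\kappa=\binom{-n/2}{k}\in\Ff_p$. Then
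$$\rank_p\A_{ij}=\binom{p+n-2}{n-1}^e-[\kappa^e=ij].$$
\end{Proposition}

\begin{proof}
We first show that a form $\Phi$ of degree $q-1$ over $\overline{\Ff}_q$ which
vanishes on $P_i$ is zero. Every point $X$ lies on a secant line $L$. Since
$\dim L^\perp\ge2$, there is a point $Y\in P_i$ in $L^\perp$. The plane $L+Y$ meets
the quadric in a conic, and each of its $q+1$ tangents contains $q$ points of
$P_i$. So $\Phi$ vanishes identically on these $q+1$ lines, hence on the plane,
and in particular at $X$. A form of degree less than $q$ which vanishes on $V$ is
zero.

In characteristic $p$, the entries of $\A_{ij}$ are the values of
$ij\,Q(x)^hQ(y)^h-(x,y)^{q-1}$. By the first paragraph, $\A_{ij}$ has the same rank
as the coefficient matrix of this form of bidegree $(q-1,q-1)$. Choose orthonormal
coordinates over $\overline{\Ff}_q$. The coefficient matrix $D$ of $(x,y)^{p-1}$ is
diagonal and invertible, of order $\binom{p+n-2}{n-1}$. Let $c$ be the coefficient
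vector of $Q^k$. Expanding $q-1$ and $h$ in base $p$, we see that the matrix in
question is $ij\,c^{\otimes e}(c^{\otimes e})^\top-D^{\otimes e}$, apart from zero
rows and columns. Its nullity is $[\,ij\,(c^\top D^{-1}c)^e=1\,]$. Finally,
$$c^\top D^{-1}c=\binom{2k}{k}^{-1}\sum_{k_1+\dots+k_n=k}\ \prod_{l=1}^n\binom{2k_l}{k_l}
=(-1)^k(-4)^k\binom{-n/2}{k}=\kappa,$$
because $\sum_l\binom{2l}{l}t^l=(1-4t)^{-1/2}$ and $4^k=1$ in $\Ff_p$.
\end{proof}

\begin{Remark}\label{limits}
We have not determined the $p$-parts of the Smith forms beyond the $p$-ranks, nor
the Smith forms for odd $n$. In the latter case Theorem~\ref{decomp} still reduces
the problem over $\Lambda$ to $\Z$ and to the matrices $\W(\sigma)$, which do not
depend on $m$. However, the answer involves finer arithmetic than in
Theorem~\ref{smith}. For example, let $n=2m+1$ and $q=p=x^2+y^2$ with $x$ odd.
Consider the function equal to $\chi(c)$ on $\cO_{1,c^2}$ for $c\ne0$, and to zero
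elsewhere. By \eqref{mu} it is an eigenvector of $\A_{++}$, with eigenvalue
$\frac12q^{m-1}\sum_c\chi(c^3+c)$. By Jacobsthal's theorem this is $\pm xq^{m-1}$.
So $\A_{++}$ is singular modulo every prime divisor of $x$.
\end{Remark}

\section{Statement and Proof of Main Theorem}

We return to the notation of Section 2, so that $P=P_+$ after scaling $Q$. The
scaling does not affect $\beta$ or $\nu$. For $\theta\in\Theta$, let
$N_\theta=\Ima(\E_\theta)$. This is a direct summand of the $FG$-module $F^P$.

\begin{Lemma}\label{dim}
Each $N_\theta$ has dimension $d$.
\end{Lemma}

\begin{proof}
We use the spaces $\cM_v$, $v\in V_1$, from the proof of Theorem~\ref{decomp}, now
taken over $F$ and restricted to $P$. For $u\in V_1$, the isometry
$$w\mapsto w,\qquad u'\mapsto u'-(u',u)w\quad(u'\in V_1),\qquad
w'\mapsto w'+u-\tfrac12Q(u)w$$
sends $x(u',s)$ to $x(u'+u,s)$. These isometries form a $p$-group, and the $\cM_v$
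are its isotypic components. So each $\cM_v$ is invariant under $\mathcal H$. By
\eqref{inner}, for $c\ne0$ and $s,t\in S_+$, the coefficient of $\varphi_{v,s}$ in
$\R_c^*\varphi_{v,t}$ is
\begin{equation}\label{coef}
G_v\big(s+t+2c\sqrt{st}\,\big)+G_v\big(s+t-2c\sqrt{st}\,\big).
\end{equation}
Note that $\gamma=1$ in $F$, by the involution $u\mapsto-u$. So \eqref{G} gives
$G_v=K_{Q(v)/4}$ in $F$ for $v\neq0$.

\smallskip\noindent{\bf Case I.} $Q(v)\ne0$.
Since $J$ annihilates $\cM_v$, Theorem~\ref{matrix} shows that $\E\cM_v$ is the
kernel of $\B$ on $\cM_v$. By Lemma~\ref{pieces}, this has dimension $f$.

Let $c=c(\tau)$ with $\tau\ne1$. Any two points of a fibre span a tangent, so
$\varphi_{v,\infty}$ contributes nothing to the trace of $\R_c$. Exactly one of
$2+2c$ and $2-2c$ is a square. By \eqref{coef}, the trace of $\R_c$ on $\cM_v$ is
therefore
$$\sum_{t\ne0}G_v(t)=-G_v(0)=1.$$
As $\R_1$ is nilpotent, $\M_\tau$ also has trace $1$. So $\E_\theta$ has trace
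$\sum_{\tau\ne1}\theta(\tau)=1$ on $\cM_v$. The $f$ orthogonal idempotents
$\E_\theta$ are thus non-zero on $\cM_v$, and their ranks add up to $f$. Hence each
has rank $1$.

\smallskip\noindent{\bf Case II.} $Q(v)=0$.
First let $v\ne0$. Then $\cM_v$ has basis $\varphi_{v,s}$, $s\in S_+$, and
$G_v=\delta+1$. For $c=c(\tau)$, the coefficient \eqref{coef} is
$[s/t=\tau^{\pm2}]$. Taking $\tau=1$, we see that $\R_1$ acts as zero. If $\eps=1$,
then $\tau^2\notin\Ff_q$ for $\tau\ne1$, and so $\E_\theta$ acts as zero. If
$\eps=-1$, then $S_+=T_0$, and $\M_\tau$ acts as multiplication by
$\tau^2+\tau^{-2}$ on the group algebra $FT_0$. In that case $\E_\theta$ acts as the
sum of two distinct primitive idempotents. So $\E_\theta$ has rank $2[\eps=-1]$ on
$\cM_v$.

Now let $v=0$. The space $\cM_0$ is the direct sum of the span of the
$\varphi_{0,s}$ and the space of functions pulled back from $PG(V_1)$. For
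$c\ne0$, a point of $\cO_{1,s}$ is $\R_c^*$-related to two points of each fibre of
type $+$, and a point of such a fibre is related to $2q^{n-3}$ points of
$\cO_{1,s}$. So both summands are invariant over $F$. Since $G_0=\delta$ in $F$,
the rank of $\E_\theta$ on the first summand is $2[\eps=-1]$, as before. On the
second, $\R_c^*$ acts as $q$ times the corresponding matrix for $V_1$. Hence
$\E_\theta$ acts there as the corresponding matrix for $V_1$.

\smallskip
We now repeat the argument for $V_1,V_2,\dots$. The matrices $\E_\theta$ are
defined in every dimension, and Case I arises only in dimension at least $3$,
where Section 2 applies. For the anisotropic space $V_r$, the matrix $\E_\theta$ is
zero unless $V_r$ is an odd line, that is, unless $\eta=-1$ and $\eps=1$. In that
case $\M_\tau$ acts as $\tau+\tau^{-1}$ on $FT_0$, and $\E_\theta$ has rank $2$.
Altogether,
$$\dim N_\theta=\beta+2\nu[\eps=-1]+2[\eta=-1,\ \eps=1],$$
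which is $d$ by \eqref{counts}.
\end{proof}

The next proof uses two known results. By a theorem of Wonenburger \cite{Won},
each element of an orthogonal group in odd characteristic is a product of two
involutions of that group. Hence each element of $G$ is conjugate to its inverse,
and each simple $FG$-module is self-dual. The second result is Green's theorem
\cite[Theorem 8.11]{Nav}. Since $G/H$ is a $2$-group, it says that every simple
$FH$-module $S$ lies under a unique simple $FG$-module, whose restriction to $H$ is
the sum of the distinct conjugates of $S$.

\begin{Lemma}\label{simple}
The $N_\theta$ are pairwise non-isomorphic simple $FH$-modules.
\end{Lemma}

\begin{proof}
By Lemma~\ref{idem}, the space
$\mathrm{Hom}_{FG}(N_\theta,N_{\theta'})\cong\E_{\theta'}\mathcal H\E_\theta$ has
dimension $[\theta=\theta']$. Since $\E_\theta$ is a symmetric idempotent, the
standard form on $F^P$ is non-degenerate on $N_\theta$. So $N_\theta$ is self-dual.
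Let $S$ be a simple $FG$-submodule of $N_\theta$. Dualizing the inclusion gives a
surjection $N_\theta\to S^*\cong S$. This is a non-zero endomorphism of $N_\theta$,
hence a scalar, and so $S=N_\theta$. Thus the $N_\theta$ are pairwise non-isomorphic
simple $FG$-modules. By Green's theorem, it remains only to show that they stay
simple on restriction to $H$.

Write the restriction of $N_\theta$ as $S_1\oplus\dots\oplus S_k$, where the $S_l$
are non-isomorphic conjugate simple modules and $k$ is a power of $2$. Let $\pi_l$
be $\E_\theta$ followed by the projection onto $S_l$. Then $\E_\theta=\sum\pi_l$, and
$G/H$ permutes the $\pi_l$ transitively by conjugation.

By Lemma~\ref{idem}, there are points $X$ and $Y$ spanning an odd line $L$ with
$\E_\theta(X,Y)\ne0$. The isometry that is $-1$ on $L$ and $1$ on $L^\perp$ fixes
$X$ and $Y$. It has determinant $1$, and its spinor norm is the discriminant of
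$L$, a non-square. The reflection in a non-singular vector of $L^\perp$ also fixes
$X$ and $Y$, and it has determinant $-1$. So the stabilizer of $X$ and $Y$ maps onto
$G/H$, and all the $\pi_l$ have the same $(X,Y)$-entry. Therefore
$k\,\pi_1(X,Y)=\E_\theta(X,Y)\ne0$ in $F$. It follows that $k$ is odd, so $k=1$.
\end{proof}

\begin{Theorem}\label{main}
Let $q$ be odd, $n\ge3$ and $i=\pm$, and let $\phi$ be the endomorphism of
$F^{P_i}$ with matrix $\A_{ii}$. Then $F^{P_i}=\Ker(\phi)\oplus\Ima(\phi)$, and
$$\Ker(\phi)=\begin{cases}
\langle\one\rangle\oplus N_1\oplus\dots\oplus N_f,&\text{if $|P_i|$ is odd},\\
N_1\oplus\dots\oplus N_f,&\text{if $|P_i|$ is even}.\end{cases}$$
Here $f=\lfloor q/4\rfloor$, the module $\langle\one\rangle$ is trivial, and
$N_1,\dots,N_f$ are self-dual $FO(V)$-submodules of dimension $d$ whose
restrictions to $\Omega(V)$ are simple and pairwise non-isomorphic.
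\end{Theorem}

\begin{proof}
By Theorem~\ref{matrix} we have $\phi^5=\phi$. So $\phi^4$ is an idempotent with
the same kernel and image as $\phi$. This gives the first assertion, and shows that
$$\Ker(\phi)=\Ima(I+\B^4)=\Ima(\E)\oplus\Ima(|P|J).$$
By Lemma~\ref{idem}, $\Ima(\E)$ is the direct sum of the $f$ modules $N_\theta$.
These have the stated properties by Lemma~\ref{dim}, Lemma~\ref{simple} and its
proof.
\end{proof}

When $n=3$ we have $H\cong PSL(2,q)$ and $d=q-\eps$. Each $N_\theta$ is a summand of
a permutation module, so it lifts to an ordinary irreducible character of degree
$q-\eps$. This character has $2$-defect zero, and we recover the projective simple
modules of \cite{SWX}.

Since $\A_{ii}$ and $\E$ have entries in $\Ff_2$, we obtain Theorem~\ref{ranks} (i)
in the following more precise form.

\begin{Corollary}
For $i=\pm$, the binary code with parity-check matrix $\A_{ii}$ is spanned by the
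rows of $\E+|P_i|J$, and its dimension is
$$\begin{cases}
\frac{q-1}{4}\,b+[\,|P_i|\text{ is odd}\,],&\text{if }q\equiv1\pmod4,\\[3pt]
\frac{q-3}{4}\,a+[\,|P_i|\text{ is odd}\,],&\text{if }q\equiv3\pmod4.\end{cases}$$
\end{Corollary}

\end{document}
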